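# The Complexity of Computing Nash Equilibria in All-Pay Contests

Claude

*Autonomous unpublished manuscript*

## Abstract

We study discrete all-pay contests with complete information, in which every player pays for a score and the highest score wins a single prize. When ties are split equally, we show that computing an inverse-polynomial approximate Nash equilibrium is PPAD-complete. This settles the general case of the ranking games of Goldberg, Goldberg, Krysta and Ventre, for which algorithms were known only in special cases. At exponentially small error, the problem is already PPAD-complete with 65 players.

We complement these results with a polynomial-time approximation scheme for any number of players and scores. Single-prize contests therefore have a PTAS, but no FPTAS unless PPAD is polynomial-time solvable.

Finally, we locate the source of the hardness. In our hard instances, only one score is available to more than one player. If no score is shared, or if ties follow a fixed priority order, an exact equilibrium can be computed in polynomial time.

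## 1 Introduction

The all-pay contest is a standard model of lobbying, research races and tournaments [HR89, BKV96, Sie09]. Each player chooses a score and pays its cost whether or not she wins. With finitely many scores, ties can have positive probability, and the usual rule divides the prize equally among the highest scorers.

Goldberg, Goldberg, Krysta and Ventre [GGKV13] began the algorithmic study of these finite games, which they called ranking games with competitiveness-based strategies. They gave exact algorithms for two players and for prizes that are linear in rank. They also gave a PTAS for a constant number of scores and an FPTAS for a constant number of players. These results leave the general case open, and to our knowledge no hardness result for the model has appeared since.

Winner-takes-all competition was recently shown to be hard in Colonel Blotto games [BG26a, PK26, BG26b]. Those reductions spread an instance over many battlefields linked by budgets. A contest has one battlefield and no budget, which raises our first question.

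> **Question 1:** *Can we efficiently compute approximate Nash equilibria of a single winner-takes-all contest?*

**Hardness results.** The answer is negative at inverse-polynomial accuracy.

**Theorem 1.1** (Abridged version of Theorem 5.1). *For every fixed $c>0$, computing an $n^{-c}$-Nash equilibrium of an $n$-player single-prize contest is PPAD-complete.*

The FPTAS of [GGKV13] rules out the same hardness for a fixed number of players. We show that its dependence on $1/\varepsilon$ cannot be improved to a polynomial in $\log(1/\varepsilon)$, unless PPAD is easy.

**Theorem 1.2** (Abridged version of Theorem 6.1). *With $\varepsilon$ given in binary, computing an $\varepsilon$-Nash equilibrium of a 65-player single-prize contest is PPAD-complete.*

**Positive result at constant accuracy.** The approximation schemes of [GGKV13] each bound one dimension of the game.

> **Question 2:** *Is constant accuracy tractable when both the number of players and the number of scores grow?*

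**Theorem 1.3** (Abridged version of Theorem 7.1). *Single-prize contests admit a PTAS.*

**The role of ties.** For multiplayer contests without ties, [GGKV13] characterizes the equilibria but does not give a polynomial-time algorithm.

> **Question 3:** *Does the hardness depend on how ties are resolved?*

It does, and the treatment of one score decides the matter.

**Theorem 1.4** (Abridged version of Theorem 8.1). *If ties follow a fixed priority order, an exact equilibrium of a single-prize contest can be computed in polynomial time. Under equal splitting, the problem is PPAD-hard even when only one score is shared.*

**Related work and origin of the ideas.** Our starting point is the five-player Blotto reduction of Pollatos and Kontogiannis [PK26]. On each battlefield, they keep two stabilizers indifferent along a ladder of bids, and they make visits by the other players so rare that payoffs can be expanded to first order. They also observe that the stabilizers' local game is strategically zero-sum except for the tie at bid zero, whose effect they bound and compensate.

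We keep the indifference ladder and the rare activation, but we use the zero-tie term as the computational resource. The ladder runs a sequence of operations, and the tie at zero feeds the output back to the input with gain $n-1$. The arithmetic code of [PK26] needs a budget and plays no part here.

Linearization through small probabilities also underlies the result of Chen and Peng [CP23] on first-price auctions with specially designed tie-breaking. Later hardness results for first-price auctions cover correlated priors [CCCPS26] and independent values with uniform tie-breaking [FGHK26]. Those games are Bayesian, and their losers pay nothing. Hardness for anonymous games [CDO15, Liu26] uses freely designed payoff functions, whereas a contest lets us choose only scores and costs.

Section 6 uses the averaging method of [DGP09] and the bit packing of Deligkas, Fearnley and Savani [DFS20]. The rounding in Section 7 is in the spirit of [DP15, CP23].

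## 2 Preliminaries

**Notation and background.** Numbers are rational and written in binary. We write $x=y\pm e$ for $|x-y|\le e$. For a closed interval $I$, $\operatorname{clip}(x,I)$ is the point of $I$ nearest to $x$.

**Definition 2.1** (Contest). There are $n\ge2$ players. Player $i$ has a finite nonempty set of scores $S_i\subset\mathbb Z_{\ge0}$ and a strictly increasing cost function $c_i:S_i\to[0,1)$ that vanishes at $\min S_i$. Each player chooses a score and pays its cost. The highest scorers share a prize of value one equally. A score is *shared* if it belongs to more than one $S_i$.

Fix a mixed profile $\mu$. Player $i$ *uses* $s$ if $\mu_i(s)>0$. Breaking ties by independent uniform keys shows that her expected share at score $s$ is

$$W_i(s)=\int_0^1\prod_{k\ne i}\bigl(1-\mu_k(>s)-t\,\mu_k(s)\bigr)\,dt. \tag{1}$$

Her payoff from $s$ is $U_i(s)=W_i(s)-c_i(s)$.

**Definition 2.2** (Approximate equilibria). A profile is an *$\varepsilon$-Nash equilibrium* if no player can gain more than $\varepsilon$ by deviating. It is *$\omega$-well-supported* if every used score pays within $\omega$ of its player's best response.

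**Lemma 2.3.** *An $\omega^2/(16n)$-Nash equilibrium can be converted in polynomial time into an $\omega$-well-supported one.*

*Proof.* Each player puts probability at most $\omega/(8n)$ on scores that are more than $\omega/2$ below optimal. Move this probability to a best response. Every $U_i(s)$ changes by at most $\omega/8$, so every used score is now within $3\omega/4$ of optimal. ∎

We reduce from two problems.

**Theorem 2.4** (Pure-Circuit [DFHM22]). *The following problem is PPAD-complete. We are given nodes and gates, with each node the output of exactly one gate. Find an assignment of values in $\{0,1,\bot\}$ that satisfies every gate.*

- *A NOR gate has two inputs and one output. The output must be $1$ if both inputs are $0$, and $0$ if some input is $1$.*
- *A PURIFY gate has one input and two outputs. At least one output must lie in $\{0,1\}$. If the input lies in $\{0,1\}$, both outputs must equal it.*

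**Theorem 2.5** (Two-dimensional Brouwer [CD09]). *The following problem is PPAD-complete. A Boolean circuit colors $\{0,\dots,G-1\}^2$, where $G$ is a power of two, with $e_0=(-1,-1)$, $e_1=(1,0)$ and $e_2=(0,1)$. The left side has color $e_1$, the rest of the bottom side has color $e_2$, and the rest of the boundary has color $e_0$. Find a unit square whose corners show all three colors.*

## 3 PPAD Membership

**Theorem 3.1.** *Computing an $\varepsilon$-Nash equilibrium of a contest, with $\varepsilon$ in binary, belongs to PPAD.*

*Proof.* Let $\Phi(\mu)_i$ be the Euclidean projection of $\mu_i+U_i(\cdot)$ onto player $i$'s simplex. The integrand of (1) is a polynomial in $t$, so $\Phi$ is computable in polynomial time. It also has a polynomially bounded Lipschitz constant. For such self-maps of an explicit polytope, finding a point with $\|\Phi(\mu)-\mu\|_\infty\le\zeta$, for $\zeta$ in binary, is in PPAD [EY10].

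For any mixed strategy $\nu$, the projection inequality gives $\langle \mu_i+U_i-\Phi_i,\nu-\Phi_i\rangle\le0$. Hence $\langle U_i,\nu-\mu_i\rangle\le2\|\Phi_i-\mu_i\|_1$. It suffices to take $\zeta=\varepsilon/(2\max_i|S_i|)$. ∎

## 4 From Transfer Programs to Contests

Both hardness proofs pass through the following intermediate problem.

**Definition 4.1** (Transfer program). A state is a vector $z\in\mathbb R^K$ of $K\ge2$ *accounts*. An *instruction* $(i,k,a,[b^-,b^+])$ with $i\ne k$ and *rate* $\gamma\in\{\frac12,1\}$ computes

$$f=\operatorname{clip}\bigl(\gamma(z_i-z_k-a),[b^-,b^+]\bigr),$$

subtracts $f$ from $z_i$, and adds $f$ to $z_k$. Its *capacity* is $\max\{|b^-|,|b^+|\}$. It is *clipped* if $f\ne\gamma(z_i-z_k-a)$.

A *program* is a sequence of instructions, and $P$ denotes their composition. A state $x$ is *$\eta$-balanced* if

$$\|x+K\,P(x)\|_\infty\le\eta.$$

Every instruction is continuous and piecewise affine, and its linear parts are stochastic matrices. It is therefore nonexpansive in the maximum norm.

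**Theorem 4.2** (Simulation). *Let $\eta\in(0,1]$. Let $P$ have $K$ accounts and $m_0\ge 1$ instructions, whose numbers are bounded in absolute value by $H_0\ge1$. In time polynomial in $K$ and the input length, one can construct a contest and a number $\varepsilon>0$ such that:*

1. *the contest has $n=K+1$ players, and $0$ is its only shared score;*
2. *$1/\varepsilon\le\operatorname{poly}(K,m_0,H_0,1/\eta)$;*
3. *every $\varepsilon$-Nash equilibrium yields an $\eta$-balanced state in polynomial time.*

**Proof overview.** One player, the stabilizer, owns a ladder of scores. Her indifference fixes the total probability placed by the other players in each gap of the ladder. Two players compete for each gap, and the way they divide its probability executes one instruction. Each player compares her positive scores with her share of the tie at zero. That comparison produces the equation $x=-KP(x)$.

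### 4.1 Removing rate one half

**Lemma 4.3.** *Let $\kappa\in(0,1]$. Each instruction can be replaced by $O(\log(2H_0/\kappa))$ rate-one instructions whose intervals have length at least $\kappa$. On every state, their total transfer is within $2\kappa$ of the original transfer.*

*Proof.* Write the interval as $[c-b,c+b]$. Increase $b$ to $\kappa$ if it is smaller, which changes the transfer by at most $\kappa$. For rate one, we are done.

For rate one half, take the least $r\ge1$ with $b/3^r\le\kappa$, and put $b_j=2b/3^j$. Execute $(i,k,a+c,[c-b_1,c+b_1])$, followed by $(i,k,a,[-b_j,b_j])$ for $j=2,\dots,r$. All these intervals have length at least $\kappa$.

Let $d_0=z_i-z_k-a-2c$, and let $d_j$ be the value of $z_i-z_k-a$ after step $j$. Then

$$d_j=d_{j-1}-2\operatorname{clip}(d_{j-1},[-b_j,b_j]).$$

If $|d_0|\le2b$, induction gives $|d_j|\le b_j$. Otherwise every step is clipped, and $d_r=d_0-\operatorname{sgn}(d_0)(2b-b_r)$. The rate-one-half instruction produces $d_0-\operatorname{clip}(d_0,[-2b,2b])$, which is within $b_r$ of $d_r$ in both cases. The transfers therefore differ by at most $b_r/2\le\kappa$. ∎

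Apply the lemma with $\kappa=\eta/(4Km_0)$. By nonexpansiveness, $KP$ changes by at most $\eta/2$. It now suffices to find an $\eta/2$-balanced state of the new program, which we again call $P$.

### 4.2 The contest

Write the instructions as $(i_t,k_t,a_t,[b_t^-,b_t^+])$, numbered so that they are **executed in the order $t=m,m-1,\dots,1$**. Put

$$\beta_t=b_t^+-b_t^-\ge\kappa,\qquad B_t=\beta_1+\dots+\beta_t,\qquad B_0=0,\qquad B=B_m.$$

For an array $y=(y_{t,j})$ indexed by instructions and accounts, define

$$Z^t_j(y)=\sum_{\tau\le t}y_{\tau,j}-\frac1n\sum_{\tau\le m}y_{\tau,j}\qquad(0\le t\le m).$$

For every $y$, this gives

$$Z^m(y)=-K\,Z^0(y). \tag{2}$$

Let $\bar y_{t,i_t}=-b_t^-$ and $\bar y_{t,k_t}=b_t^+$, with all other entries zero. Set

$$\theta_t=-a_t-b_t^+-Z^t_{i_t}(\bar y)+Z^t_{k_t}(\bar y),\qquad H=\max\{1,B,|\theta_1|,\dots,|\theta_m|\},$$

$$\Lambda=10H,\qquad \delta=\frac{c_0\kappa}{n^2m^3H^2},\qquad \omega=\delta^2,\qquad u=\frac{1-\delta B}{n}.$$

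Here $c_0>0$ is a sufficiently small absolute constant.

Player $0$ is the stabilizer, and players $1,\dots,K$ correspond to the accounts. Everyone has score $0$ at cost $0$. The other scores are as follows.

| Owner | Score | Cost | Range |
|---|---|---|---|
| $0$ | $\ell_t=3(m-t)$ | $1-\delta B_t-u$ | $0\le t<m$ |
| $i_t$ | $3(m-t)+2$ | $1-\frac1n-\delta(t\Lambda+\theta_t)$ | $1\le t\le m$ |
| $k_t$ | $3(m-t)+1$ | $1-\frac1n-\delta t\Lambda$ | $1\le t\le m$ |

The two scores of $i_t$ and $k_t$ form *slot $t$*, which lies directly below $\ell_{t-1}$. Each player's costs increase strictly with her score, and all positive scores have cost in $[\frac12,1)$. We will use $\delta\kappa>(n+1)\omega$, $n\omega\le\delta H$ and $\omega<1/n$.

### 4.3 Calibration

Fix an $\omega$-well-supported equilibrium. Let $Q_t$ be the probability that nobody plays in slots $1,\dots,t$, and put $g_t=Q_t-(1-\delta B_t)$. Then $g_0=0$, and

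$$U_0(\ell_t)=u+g_t\quad(t<m),\qquad U_0(0)=u+g_m/n. \tag{3}$$

**Lemma 4.4** (Rare activation). *Every player uses score $0$, and $|g_t|\le n\omega$ for all $t$. The probabilities of all positive scores sum to at most $\rho:=32\delta mH$.*

*Proof.* **The stabilizer uses $0$.** Suppose not, and let $\ell_t$ be the lowest score she uses. Slots below $\ell_t$ never win and cost at least $\frac12$, so they are unused. Thus $Q_m=Q_t$.

Comparing $\ell_t$ with $\ell_0$ gives $g_t\ge-\omega$. Hence $Q_m>0$ and $g_m\ge\delta\beta_m-\omega>n\omega$. By (3), the stabilizer does not use $\ell_0$.

Player $i_1$ now wins surely in slot $1$, which pays her at least $1/n$. But $Q_m>0$ means that she uses $0$, which pays her nothing. This is a contradiction.

Comparing $0$ with $\ell_0$ now gives $g_m\ge-n\omega$, so $Q_m\ge1-2\delta H$. In particular, every player uses $0$.

**The other players' incentives.** Let $\lambda_t$ be the stabilizer's probability above slot $t$, and put $\sigma_t=\lambda_t-\lambda_m/n$. If player $j$ owns a score $s$ in slot $t$, then

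$$W_j(s)\in(1-\lambda_t)\,[Q_m,1],\qquad W_j(0)\in\frac{1-\lambda_m}{n}\,[Q_m,1].$$

It follows that

$$U_j(s)-U_j(0)=\delta t\Lambda-\sigma_t\pm3\delta H.$$

The left side is at most $\omega$, because $j$ uses $0$. It is at least $-\omega$ if she uses $s$. Therefore

$$\sigma_t\ge\delta(t\Lambda-4H)\ \text{ for all }t,\qquad \sigma_t\le\delta(t\Lambda+4H)\ \text{ if slot }t\text{ is used}. \tag{4}$$

**The whole ladder is used.** By (4), $\lambda_1\ge\sigma_1>0$, so $\ell_0$ is used. Then (3) gives $g_t\le n\omega$ for all $t$.

Suppose that $\ell_{t-1}$ is used. Then $g_{t-1}\ge-\omega$, so

$$Q_{t-1}-Q_t\ge\delta\beta_t-(n+1)\omega>0.$$

Hence slot $t$ is used. If $t<m$, then (4) and $\Lambda>8H$ give $\sigma_{t+1}>\sigma_t$, so $\ell_t$ is used too. By induction, all slots and all the $\ell_t$ are used. This proves $|g_t|\le n\omega$.

Finally, (4) with $t=m$ gives $\lambda_m\le2\sigma_m\le28\delta mH$. The other players' positive scores have total probability at most $-\ln Q_m\le4\delta H$. ∎

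### 4.4 Executing the instructions

Let $\delta y_{t,j}$ be the probability that player $j$ plays in slot $t$. Define the states $z^t=Z^t(y-\bar y)$, and put $\zeta=(\rho^2+n\omega)/\delta$.

**Lemma 4.5.** *For every $t$, the state $z^{t-1}$ is within $O(\zeta)$ of the result of applying instruction $t$ to $z^t$. The implied constant is absolute.*

*Proof.* If nonnegative numbers $p_k$ sum to at most $\rho$, then $\prod_k(1-p_k)=1-\sum_kp_k\pm\rho^2$. Write $i=i_t$ and $k=k_t$. Applying this estimate to $Q_t$ and $Q_{t-1}$ and using Lemma 4.4, we obtain

$$y_{t,i}+y_{t,k}=\beta_t\pm2\zeta. \tag{5}$$

Put $f=y_{t,i}+b_t^-$. By (5), $y_{t,k}=b_t^+-f\pm2\zeta$. Consequently,

$$z_i^{t-1}=z_i^t-f,\qquad z_k^{t-1}=z_k^t+f\pm2\zeta,$$

and the other accounts are unchanged. It remains to identify $f$.

Let $\delta A$ be the sum of all players' probabilities above slot $t$, and let $\delta Y$ be the sum over all positive scores. For $j\in\{i,k\}$, let $\delta\Delta_j$ be the payoff of $j$'s score in slot $t$ minus $U_j(0)$. The product estimate gives

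$$\Delta_i=(t\Lambda-A+Y/n)+Z_i^{t-1}(y)+\theta_t\pm2\zeta,$$

$$\Delta_k=(t\Lambda-A+Y/n)+Z_k^{t-1}(y)-y_{t,i}\pm2\zeta.$$

The term $-\frac1n\sum_\tau y_{\tau,j}$ inside $Z_j^{t-1}$ comes from the tie at zero. Subtracting and using the definition of $\theta_t$, we get

$$\Delta_i-\Delta_k=\theta_t+Z_i^t(y)-Z_k^t(y)+y_{t,k}\pm4\zeta=z_i^t-z_k^t-a_t-f\pm6\zeta.$$

Both players use $0$, so $\Delta_j\le\omega/\delta\le\zeta$. If $y_{t,j}>0$, then also $\Delta_j\ge-\zeta$. Writing $d=z_i^t-z_k^t-a_t$, we conclude the following.

- Either $y_{t,i}=0$ and $f=b_t^-$, or $f\le d+8\zeta$.
- Either $y_{t,k}=0$ and $f\ge b_t^+-2\zeta$, or $f\ge d-8\zeta$.

Since $b_t^-\le f\le b_t^++2\zeta$, these facts give $f=\operatorname{clip}(d,[b_t^-,b_t^+])\pm8\zeta$. ∎

*Proof of Theorem 4.2.* Take $\varepsilon=\omega^2/(16n)$, apply Lemma 2.3, and output $x=z^m$. Lemma 4.5 and nonexpansiveness give $\|z^0-P(x)\|_\infty=O(m\zeta)$. By (2),

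$$\|x+KP(x)\|_\infty=O(Km\zeta)=O(\delta n^2m^3H^2)=O(c_0\kappa).$$

This is at most $\eta/2$ when $c_0$ is small enough. The bounds on $1/\varepsilon$ and on the running time follow from the definitions. ∎

## 5 Hardness: Inverse-Polynomial Accuracy

**Theorem 5.1.** *For every fixed $c>0$, computing an $n^{-c}$-Nash equilibrium of an $n$-player contest is PPAD-complete, even if only one score is shared.*

**Proof overview.** Each Pure-Circuit node has a main account and a carrier. The carrier reads the node's inputs, the main account is erased, and the carrier writes a small result into it. The balance equation multiplies that result by about $K/2$, which makes it large enough to be read.

**The program.** Let the instance have $N$ nodes. Put $K=10^5N$, $C=K^2$ and $\eta=1$. Each node $v$ has four accounts $v,\bar v,p_v,\bar p_v$, and the remaining accounts are idle. All instructions have rate $\frac12$. The program runs in four phases.

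1. For every $v$, execute $(p_v,\bar p_v,0,[-C,C])$.
2. For every $v$ and every input $u$ of the gate producing $v$, execute the *read* $(u,p_v,a_v,[-100,100])$.
3. For every $v$, execute $(v,\bar v,0,[-C,C])$.
4. For every $v$, execute the *write* $(p_v,t_v,a_v',[-1,1])$.

The parameters depend on the role of $v$.

| Role of $v$ | $a_v$ | $t_v$ | $a_v'$ |
|---|---|---|---|
| NOR output | $0$ | $v$ | $-50$ |
| First PURIFY output | $-K/4$ | $\bar v$ | $0$ |
| Second PURIFY output | $K/4$ | $\bar v$ | $0$ |

Fix a $1$-balanced state $x$ and run the program on it. Let $r_v$ be the total amount leaving $v$ in phase 2, and let $g_v$ be the total entering $p_v$ in that phase. Let $w_v$ be the transfer in the write for $v$. There are at most $2N$ reads, so $|r_v|\le K/500$. Also $|g_v|\le200$ and $|w_v|\le1$.

**Lemma 5.2.** *No instruction in phase 1 or phase 3 is clipped.*

*Proof.* Consider the difference between the two accounts of such an instruction. All other instructions together change it by at most $D=200N+1$.

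If the instruction is clipped, orient the difference so that it exceeds $2C$ just before the instruction. It is then nonnegative just afterwards. Its initial value thus exceeds $2C-D$, and its final value is at least $-D$. Balance gives $2\ge2C-(K+1)D$, which is false. ∎

**Lemma 5.3.** *For every node $v$, the following hold.*

1. *A read from $u$ into $p_v$ transfers $100$ if $x_u\ge a_v+K/8$, and $-100$ if $x_u\le a_v-K/8$.*
2. *If $g_v/2-a_v'\ge50$, then $w_v=1$. If $g_v/2-a_v'\le-50$, then $w_v=-1$.*
3. *For a NOR output, $x_v=-Kw_v/2\pm K/200$. For a PURIFY output, $x_v=Kw_v/2\pm K/200$.*

*Proof.* We drop the subscripts. By Lemma 5.2, phase 3 leaves $v$ and $\bar v$ at a common value $h$, with $2h=x_v+x_{\bar v}-r$. Their final values sum to $2h+w$, so balance gives

$$2(K+1)h=-Kw-r\pm2.$$

Thus $Kh=-Kw/2\pm K/400$ and $|h|\le1$. The final value of $v$ is $h+w$ for a NOR output and $h$ for a PURIFY output. Balance at account $v$ now gives claim 3.

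Similarly, phase 1 leaves $p_v$ and $\bar p_v$ at a common value $h'$, and

$$2(K+1)h'=-K(g-w)\pm2.$$

Hence $h'=-g/2\pm1$. Just before the write, $p_v$ holds $h'+g=g/2\pm1$ and $t_v$ holds $h$. This gives claim 2.

During phase 2, the carrier has absolute value at most $301$, and account $u$ holds $x_u\pm K/500$. Claim 1 follows because $K/8-K/500-301\ge200$. ∎

*Proof of Theorem 5.1.* Assign node $v$ the value $1$ if $x_v\ge3K/8$, the value $0$ if $x_v\le-3K/8$, and $\bot$ otherwise. We check the gates using Lemma 5.3.

Consider a NOR gate with output $v$. If both inputs are $0$, then $g_v=-200$, so $w_v=-1$ and $v$ has value $1$. If some input is $1$, then $g_v\ge0$, so $w_v=1$ and $v$ has value $0$.

For a PURIFY output, a read of $100$ gives value $1$, and a read of $-100$ gives value $0$. If the input $u$ has value $0$ or $1$, both outputs therefore agree with it. In every case, $x_u\ge0$ gives the first output value $1$, and $x_u\le0$ gives the second output value $0$.

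So every $1$-balanced state solves the Pure-Circuit instance. All program parameters are polynomial in $K$. Theorem 4.2 therefore gives hardness at error $n^{-c'}$ for an absolute constant $c'$.

To reach any fixed $c>0$, shift all scores upward and add polynomially many players, each with a single unshared score below all the original ones. These players affect no payoff. Membership is Theorem 3.1. ∎

## 6 Hardness: A Constant Number of Players

**Theorem 6.1.** *For every fixed $n\ge65$, computing an $\varepsilon$-Nash equilibrium of an $n$-player contest, with $\varepsilon$ in binary, is PPAD-complete. This holds even if only one score is shared.*

**Proof overview.** We compute a Brouwer displacement $V(X)$ on a machine with nine registers. A transfer program runs that machine at an exponentially small scale. It also keeps a copy of $X$ at scale exactly $1/K$, so that the balance equation becomes a fixed-point equation for $V$.

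### 6.1 A machine with nine registers

Take an instance of Theorem 2.5. Extend the coloring to $\mathbb Z^2$ by giving each point the color of the nearest grid point, and put $\Gamma=2G$.

For $X\in[-\Gamma,\Gamma]^2$, consider the *samples* $X+\frac{s}{100}(1,1)$ for $s=0,\dots,99$. A sample is *good* if both coordinates have fractional part at most $1-\frac1{128}$. At most two samples are bad. The color of a sample is the color of its coordinatewise floor. These floors all lie in one unit square.

The machine can copy one register to another, or add one register to another while erasing the first. It can also double a register, negate it, add a constant to it, or clip it to an interval.

**Lemma 6.2.** *One can construct in polynomial time a straight-line computation on nine registers that maps $X$ to $V(X)=\sum_sv_s$. Here $v_s$ is the color of sample $s$ if that sample is good, and $v_s\in[-1,1]^2$ otherwise. All intermediate values are at most exponential in the input length.*

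*Proof.* Use two registers for $X$ and two for the sum. The other five are a tape $T$, a working value $A$, two bits $b,b'$, and a scratch register.

Suppose that $0\le A<2^{j+1}$ and that the fractional part of $A$ is at most $1-\frac1{128}$. Then its binary digit of weight $2^j$ is

$$b=\operatorname{clip}\bigl(128(A-2^j)+1,[0,1]\bigr).$$

The update $A\leftarrow A-2^jb$ removes this digit, and $T\leftarrow2T+b$ appends it to the tape. To read a tape digit, copy $T$ to $A$ and remove digits until the desired one is reached.

For each sample, erase $T$ and append the digits of both coordinates, shifted by $4G$. Then evaluate a NAND circuit for the extended coloring. For each gate, read its inputs from the tape and append $\operatorname{clip}(2-b-b',[0,1])$. Each coordinate of the color is a difference of two output bits, which we add to the sum.

This is exact for good samples. For bad samples, the extracted bits still lie in $[0,1]$. The magnitude bound holds because each of the polynomially many operations at most doubles the largest value or introduces a constant of polynomial length. ∎

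**Lemma 6.3.** *Suppose that, for $c=1,2$,*

$$V_c(X)\ge1\ \Rightarrow\ X_c=\Gamma,\qquad V_c(X)\le-1\ \Rightarrow\ X_c=-\Gamma. \tag{6}$$

*Then the good samples show all three colors.*

*Proof.* Let $n_j$ count the good samples of color $e_j$. Then $V_c=n_c-n_0\pm2$. The boundary coloring gives $n_c=0$ whenever $X_c=\Gamma$. So (6) implies $n_c\le n_0+2$ for $c=1,2$. As there are at least $98$ good samples, $n_0\ge32$.

Color $e_0$ appears on neither the left side nor the bottom side. Hence neither coordinate of $X$ equals $-\Gamma$. Now (6) gives $V_c>-1$, so $n_c>n_0-3>0$ for $c=1,2$. ∎

### 6.2 Registers as pairs of accounts

Take $K=64$. Use 32 accounts as 16 *registers* $(q^+,q^-)$, labeled by $q\in\{0,1\}^4$, and leave the rest idle. The *signal* and *mean* of register $q$ are

$$\xi_q=\tfrac12(z_{q^+}-z_{q^-}),\qquad \nu_q=\tfrac12(z_{q^+}+z_{q^-}).$$

The *main registers* $1$ and $2$ are those labeled $0000$ and $1111$. For a capacity $C$, we use four operations. All their instructions have rate $\frac12$, except for negation.

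- **Restrict** $q$ to $[\alpha,\beta]$. Execute $(q^+,q^-,2\beta,[0,C])$ and then $(q^+,q^-,2\alpha,[-C,0])$. If $\xi_q\in[\alpha-C,\beta+C]$, this clips the signal to $[\alpha,\beta]$. To *clear* a register is to restrict it to $\{0\}$.
- **Mix** $q$ and $r$. Execute $(q^+,r^+,0,[-C,C])$ and $(q^-,r^-,0,[-C,C])$. If neither is clipped, both registers receive the average signal and the average mean.
- **Negate** $q$. Execute $(q^+,q^-,0,[-C,C])$ at rate one. This negates the signal if $2|\xi_q|\le C$.
- **Shift** $q$ by $c$. Execute $(q^+,q^-,0,[-c,-c])$, which adds $c$ to the signal.

**Normalization.** The program starts with five steps. Step $0$ restricts the main registers to $[-\Gamma,\Gamma]$ and clears all the others, with capacity $C_0$.

Step $l\in\{1,2,3,4\}$ mixes every pair of registers whose labels differ only in bit $l$, with capacity $C_l$. It then clears the non-main registers with capacity $\Gamma$.

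We define the capacities backwards by

$$C_l=(K+1)(\Gamma+D_l)+1.$$

Here $D_0$ is the total capacity of all instructions after step $0$. For $l\ge1$, $D_l$ is the total capacity of all instructions after the mixes of step $l$.

**Lemma 6.4.** *Let $x$ be $\eta$-balanced with $\eta\le1$. Let $\hat X_c$ be the initial signal of main register $c$, and put $X_c=\operatorname{clip}(\hat X_c,[-\Gamma,\Gamma])$. After normalization, all means are equal, main register $c$ has signal $X_c/16$, and all other signals are zero.*

*Proof.* Suppose a signal exceeds its target interval by more than $C_0$ in step $0$. By symmetry, assume it is positive. It is nonnegative after that step, so its final value is at least $-D_0$. Balance gives $\eta\ge C_0-KD_0>1$, a contradiction. Hence step $0$ acts as intended.

An *$l$-block* is a maximal set of registers whose labels agree outside the first $l$ bits. We show by induction that, after step $l$, means are constant on $l$-blocks, the main signals are $X_c/2^l$, and all other signals vanish.

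Consider two $(l-1)$-blocks matched in step $l$, whose means differ by $\Delta\ge0$. Earlier instructions act inside these blocks. So $\Delta$ is also the initial difference between their average account values. Before clipping, each transfer from the higher block to the lower one equals $\Delta/2\pm\Gamma$.

Suppose one such transfer is clipped, so that $\Delta>2(C_l-\Gamma)$. Every transfer is at most $\Delta/2+\Gamma$. The difference of the block averages is thus at least $-2\Gamma$ after the mixes, and at least $-2(\Gamma+D_l)$ at the end of the program. Balance gives

$$2\eta\ge\Delta-2K(\Gamma+D_l)>2,$$

a contradiction. Hence no mix is clipped. Each main register is mixed with a non-main register of signal zero, and the induction follows. ∎

*Proof of Theorem 6.1.* We describe the rest of the program. Its operations use an exponential capacity larger than four times every signal and constant that occurs. Since all means are equal, each operation acts as stated above and keeps the means equal.

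Reserve nine non-main registers for the machine, and one more as a spare. Mixing a register with the empty spare and then clearing the spare *halves* its signal.

Store each machine value $R$ as the signal $\lambda R$, for a common scale $\lambda$. To load the input, mix each main register with an input register. Both then hold $X_c/32$, so initially $\lambda=1/32$. Negation, addition of constants and clipping are available directly. The other machine operations are implemented as follows, and each replaces $\lambda$ by $\lambda/2$.

- To double a register, halve all other machine registers.
- To copy $r$ to $q$, clear $q$, mix $q$ and $r$, and halve the other machine registers.
- To add $r$ to $q$, mix them, clear $r$, and halve the other machine registers.

At the end, the output registers hold $\lambda V_c(X)$ for a known $\lambda$ of polynomial length. Mix each with the corresponding main register, and negate the main registers. Their final signals are

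$$-X_c/64-\lambda V_c(X)/2.$$

Take $\eta=\lambda$. Since $K=64$, balance gives

$$\hat X_c-X_c=32\lambda V_c(X)\pm\lambda.$$

As $X_c$ is the clipped value of $\hat X_c$, this implies (6). By Lemma 6.3, the good samples show three colors within one unit square. Projecting them to the grid solves the Brouwer instance.

The program has polynomial length and numbers of polynomial bit length. Theorem 4.2 turns it into a contest with 65 players. For larger $n$, pad as in Theorem 5.1. Membership is Theorem 3.1. ∎

## 7 Efficient Computation at Constant Accuracy

**Theorem 7.1.** *For every fixed $\varepsilon>0$, an $\varepsilon$-well-supported equilibrium of a contest can be computed in polynomial time.*

Choose $\alpha\le\min\{\varepsilon/10,\frac12\}$ with $1/\alpha$ an integer. Put

$$M=1/\alpha+2,\qquad \tau=\alpha^2/M,\qquad q=M^2/\alpha^3.$$

**Lemma 7.2** (Sparse equilibria). *There is a $10\alpha$-well-supported equilibrium in which all probabilities are multiples of $1/q$, and all but at most $M/\tau+M/\alpha$ players play their lowest score surely.*

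*Proof.* Let $\mu$ be an exact equilibrium.

**Truncation.** If $n>M$, keep the highest $M$ units of the measure $\sum_i\mu_i$, dividing the mass at the cutoff score $s^*$ proportionally. Call the scores above $s^*$ *high*. If $n\le M$, keep everything and call all scores high. Let $\nu_i\le\mu_i$ be the part kept from player $i$.

Suppose the opponents of $i$ have total mass at least $1/\alpha$ on scores at least $s^*$. Then (1) gives

$$W_i(s)\le\int_0^1e^{-t/\alpha}\,dt\le\alpha\qquad(s\le s^*). \tag{7}$$

This applies to $\mu$. So a player whose $\nu_i$ has mass below one uses a non-high score, and her equilibrium payoff is at most $\alpha$.

**Rounding.** Call $i$ *heavy* if $\nu_i$ has mass at least $\tau$, and *light* otherwise. There are at most $M/\tau$ heavy players. For each of them, round every upper tail of $\nu_i$ down to a multiple of $1/q$.

Cut the combined measure of the light players, from the top, into blocks of mass $\alpha$, and discard the remainder. There are at most $M/\alpha$ blocks, and each contains mass from at least $\alpha/\tau=M/\alpha$ players. We can therefore choose a distinct representative for every block. She puts probability $\alpha$ on one of her scores in that block. Each combined upper tail of the light players changes by at most $\alpha$.

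Finally, every player puts her leftover probability on her lowest score. A player has leftover probability only if $\nu_i$ has mass below one, so this score is not high.

**Errors.** Fix a high score and a value of $t$ in (1). The product over heavy players changes by at most $M/(\tau q)=\alpha$.

The light factors have the form $1-p_k$ with $p_k\le\alpha$, both before and after rounding. Their product is within $\alpha$ of $e^{-\sum_k p_k}$, because $1-p\ge e^{-p-p^2}$ for $p\le\frac12$. The sum over $k\ne i$ changes by at most $2\alpha$. Altogether, $W_i(s)$ changes by at most $5\alpha$.

Rounding loses at most $2\alpha\le1$ of the kept mass, so (7) still holds for the non-high scores. Thus every payoff changes by at most $5\alpha$. Each used score was either used in $\mu$, or is the lowest score of a player whose equilibrium payoff was at most $\alpha$. In both cases it is within $10\alpha$ of optimal. ∎

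*Proof of Theorem 7.1.* For fixed $\alpha$, there are polynomially many profiles of the form given by Lemma 7.2. Enumerate them and test each one using (1). ∎

## 8 A Tie-Breaking Frontier

A fixed priority order is equivalent to having no shared score. Indeed, we may replace score $s$ of a player with priority $j\in\{0,\dots,n-1\}$ by $ns+j$.

**Theorem 8.1** (Tie-breaking frontier).

*(a) If no score is shared, an exact rational Nash equilibrium can be computed in polynomial time, for any number of players.*

*(b) If one score is shared, computing an inverse-polynomial approximate Nash equilibrium is PPAD-complete.*

Part (b) is Theorem 5.1. For part (a), we use the known principle that, without ties, only one player earns a positive payoff (see [GGKV13], and [Sie09] for continuous scores). We build her indifference ladder from the top down.

*Proof of part (a).* Let the *leader* $L$ own the highest score. Let $\ell_0$ be her smallest score that exceeds all scores of the other players, and put $u=1-c_L(\ell_0)>0$.

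Put $\phi=\max_{k\ne L}\min S_k$, and let $\ell_0>\ell_1>\dots>\ell_r$ be the leader's scores in $(\phi,\ell_0]$. Her scores above $\ell_0$ pay less than $u$, and her scores below $\phi$ never win.

Each player starts with a *reserve* of probability one. While the algorithm runs, payoffs are computed as if all reserves lay below $\ell_r$. After round $t$, we maintain the following invariants.

1. All reserves are positive, and all placed probability lies above $\ell_t$.
2. The scores $\ell_0,\dots,\ell_t$ pay at most $u$, and the other players' scores above $\ell_t$ pay at most $0$. Equality holds at $\ell_t$ and at every score carrying probability.
3. If $t\ge1$, some non-leader score $\pi>\ell_t$ pays exactly $0$, and no probability is placed below $\pi$.

These hold initially, with $t=0$. Round $t+1$ has two steps.

**First step.** Suppose some non-leader score in $(\ell_{t+1},\ell_t)$ has positive payoff. Choose such a score with the smallest ratio of cost to winning probability. The ratio is below one. It is also positive, since the score exceeds $\phi$ and so is not its owner's lowest.

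Multiply the leader's reserve by this ratio, place the released probability on $\ell_t$, and make the chosen score the new $\pi$. All non-leader scores in the interval now pay at most $0$, with equality at $\pi$.

If no such score exists, do nothing. This cannot happen when $t=0$, because by the choice of $\ell_0$ the first interval contains a non-leader score, which currently wins surely.

**Second step.** Multiply the reserve of $\pi$'s owner by

$$\frac{c_L(\ell_{t+1})+u}{c_L(\ell_t)+u}\in(0,1),$$

and place the released probability on $\pi$. The product of the non-leaders' reserves was $c_L(\ell_t)+u$, so $\ell_{t+1}$ now pays exactly $u$. The only other effect is to lower payoffs at scores below $\pi$, which carry no probability. The invariants are restored.

After round $r$, put the leader's reserve on $\ell_r$ and every other reserve on its owner's lowest score. Non-leader scores below $\ell_r$ now never win, so they pay at most $0$, with equality at the lowest scores. By invariant 2, the profile is a Nash equilibrium.

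Each non-leader reserve is a product of at most $r$ of the displayed ratios. After each update, the leader's reserve is one cost divided by a product of non-leader reserves. All numbers therefore have polynomial length. ∎

## 9 Conclusions and Discussion

We classified the complexity of approximating equilibria in discrete single-prize contests. Constant accuracy is polynomial-time solvable, while inverse-polynomial accuracy is PPAD-complete. At exponentially small error, a constant number of players suffices for hardness. Both hardness results depend on the tie at a single score, since resolving that tie by priority makes exact computation easy.

Three questions remain open. First, we did not optimize the number 65, and we do not know whether three players suffice. Second, our reductions use player-specific nonlinear costs, so they do not cover the all-pay auction with linear costs on a common bid grid. Third, our two algorithms assume a single prize. In particular, we do not determine the complexity of contests with several unequal prizes and no ties.
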